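\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\step}[2]{\par\medskip (#1) \textit{#2}\par}

\begin{document}

\title{Supersolvability of saturated fusion systems without commutativity hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a saturated fusion system on a finite $p$-group $S$, and let $d$ be a power of $p$ with $2<d\le |S|/p^2$. We prove that $\F$ is supersolvable if the subgroups of $S$ of order $d$ are weakly $\F$-closed, or merely $\Aut_\F(S)$-invariant. Neither bound on $d$ can be dropped. For $d=|S|/p$, we find the best bound on the nilpotency class of $S$ under which the conclusion persists. This removes the commutativity hypotheses from results of Aseeri and Kaspczyk and answers the question they left open. We also prove a version for weakly pronormal subgroups of finite groups.
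\end{abstract}

\section{Introduction}

Burnside showed that the normalizer of an abelian Sylow subgroup controls fusion. For nonabelian Sylow subgroups this often fails, and one looks for conditions under which the normalizer still determines the $p$-local structure. Saturated fusion systems are a natural setting for such questions. We follow \cite{AKO} for fusion systems and \cite{Huppert} for groups. Throughout, $p$ is a prime.

Su \cite{Su} calls a saturated fusion system $\F$ on a finite $p$-group $S$ \textit{supersolvable} if $S$ has a series of strongly $\F$-closed subgroups with cyclic factors. In that case $\F=N_\F(S)$. A subgroup $U$ of a finite group $G$ is \textit{weakly pronormal} if $G=UK$ for some $K\le G$ with $U\cap K$ pronormal in $G$. For subgroups of a Sylow $p$-subgroup $S$, being pronormal in $G$ is the same as being weakly $\F_S(G)$-closed. Extending work of Asaad \cite{Asaad}, Aseeri and Kaspczyk obtained the following four criteria.

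\begin{theorem}\label{AKthm}
(\cite{AK}) Let $\F$ be a saturated fusion system on a finite $p$-group $S$, and let $d$ be a power of $p$ with $1<d<|S|$. Then $\F$ is supersolvable in each of the following cases.
\begin{enumerate}
\item[\textnormal{(1)}] $p$ is odd, and the subgroups of order $d$ are abelian and weakly $\F$-closed.
\item[\textnormal{(2)}] $p=2$, and the subgroups of order $d$, as well as those of order $2d$ if $S$ is nonabelian, are abelian and weakly $\F$-closed.
\item[\textnormal{(3)}] $p$ is odd, the maximal subgroups of $S$ are weakly $\F$-closed, and $S$ is cyclic or has two abelian maximal subgroups.
\item[\textnormal{(4)}] $\F=\F_S(G)$ with $S\in\mathrm{Syl}_p(G)$, and the subgroups of $S$ of order $d$ or $pd$ are abelian and weakly pronormal in $G$.
\end{enumerate}
\end{theorem}

They ask whether, in (1), it is enough that two subgroups of order $d$ be abelian \cite[Question 1.5]{AK}. Our main result shows that none of them needs to be, unless they are maximal in $S$. It also replaces weak closure by a condition on $N_\F(S)$ alone.

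\begin{theoremA}\label{A}
Let $\F$ be a saturated fusion system on a finite $p$-group $S$, and let $d$ be a power of $p$ with $2<d\le |S|/p^2$. If every subgroup of $S$ of order $d$ is $\Aut_\F(S)$-invariant, then $\F$ is supersolvable.
\end{theoremA}

For a finite group $G$ with Sylow $p$-subgroup $S$, it follows that $N_G(S)$ controls $p$-fusion as soon as it normalizes all subgroups of $S$ of one such order. The group $SL_2(3)$ shows that $d=2$ must be excluded. To treat the remaining value $d=|S|/p$, put
\[
c(2)=1,\qquad c(3)=2,\qquad c(p)=p-3\quad (p\ge5).
\]

\begin{theoremA}\label{B}
Let $\F$ be a saturated fusion system on a finite $p$-group $S$ of nilpotency class at most $c(p)$. If every maximal subgroup of $S$ is $\Aut_\F(S)$-invariant, then $\F$ is supersolvable.
\end{theoremA}

A $p$-group with two abelian maximal subgroups has class at most $2$. So Theorems \ref{A} and \ref{B} answer \cite[Question 1.5]{AK} affirmatively, and they contain parts (1) and (3) of Theorem \ref{AKthm}, as well as part (2) for $d>2$. The bound $c(p)$ is optimal for every prime.

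\begin{example}
Let $G=V\rtimes H$ be $S_4=C_2^2\rtimes S_3$ if $p=2$, the group $C_3^3\rtimes A_4$ with faithful action if $p=3$ (compare \cite[Example 1.4]{AK}), and $\mathrm{Sym}^{p-3}(\mathbb F_p^2)\rtimes SL_2(p)$ if $p\ge5$. A Sylow $p$-subgroup $S$ has class $c(p)+1$. For $p\le3$ it is self-normalizing. For $p\ge5$, the element $\mathrm{diag}(t,t^{-1})$ acts on $S/V$ as $t^2$ and on $V/[V,S]$ as $t^{-(p-3)}=t^2$. Thus $N_G(S)$ normalizes every maximal subgroup $M$ of $S$. If $M\ne V$ and $M^g\le S$, then $S^g=(MV)^g=S$. So all maximal subgroups are weakly closed. Yet $S$ is not normal in $\F_S(G)$, since $\Aut_G(V)$ is not $p$-closed.
\end{example}

Our last result concerns part (4) of Theorem \ref{AKthm}.

\begin{theoremA}\label{C}
Let $S$ be a Sylow $p$-subgroup of a finite group $G$, and let $d$ be a power of $p$ with $1<d\le|S|/p^3$. If every subgroup of $S$ of order $d$ or $pd$ is weakly pronormal in $G$, then $\F_S(G)$ is supersolvable.
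\end{theoremA}

Here $p^3$ cannot in general be replaced by $p^2$.

\begin{example}
The algebra $V=\mathbb F_3[x,y,z]/(x^2,y^2,z^2)$ is a tensor product of three planes, so $SL_2(3)\wr C_3$ acts on it. Let $R$ be the image of $Q_8^3$. Let $a,b,c$ be the multiplications by $1+x,1+y,1+z$, and let $\sigma$ permute $x,y,z$ cyclically. Then $P=\langle ab^{-1},\sigma\rangle$ is extraspecial of order $27$ and exponent $3$, with centre $Z=\langle abc\rangle$. Put $G=V\rtimes RP$ and $S=VP$. As $RP$ is not $3$-closed, $\F_S(G)$ is not supersolvable.

The space $[V,Z]$ is spanned by $x+y+z$ and the monomials of degree at least $2$. We have $[V,P]=[V,Z]+\langle x-y\rangle$, and no element of $P\setminus Z$ centralizes $V/[V,Z]$. Hence $[V,M]=[V,P]$ for each maximal subgroup $M$ of $P$. Since $C_R(Z)=Z(R)=\{\pm1\}$, a subgroup of $S$ that contains $Z$ and is normalized by $SZ(R)$ is weakly closed.

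Let $U\le S$ have index $3$ or $9$. Write $V_1=U\cap V$ and $UV=VP_1$ with $P_1\le P$. If $V\le U$, then either $Z\le P_1$ and $U$ is weakly closed, or $P_1$ has a complement $P_0$ in $P$ and $K=VRP_0$ is a supplement with $U\cap K=V$. Now let $V\not\le U$. Then a maximal subgroup of $P$ centralizes $V/V_1$, so $[V,P]\le V_1$ and $U/V_1$ is the graph of a homomorphism $P_1\to V/V_1$. Choose $P_0$ with $P_0P_1=P$ and $P_0\cap P_1=Z$. If $Z\le U$, then $K=VRP_0$ is a supplement with $U\cap K=V_1Z$ weakly closed. If $Z\not\le U$, then $P_1\ne P$, and $RP_0$ is a complement to $U$. So $U$ is always weakly pronormal.
\end{example}

The proofs in \cite{AK} use commutativity to make essential subgroups large, so that their normalizers inherit the hypothesis. This is not available here. We use instead a pushing up argument in the manner of \cite{Henke,Stellmacher}, together with a nonabelian variant of H\'ethelyi's soft subgroups \cite{Hethelyi}. Like Theorem \ref{AKthm}\,(1), our results depend on the classification of finite simple groups, except for Theorems \ref{A} and \ref{B} when $p=2$. We leave the following open.

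\begin{question}
For which primes $p$ does Theorem \ref{C} remain true when $d=|S|/p^2$?
\end{question}

\section{Preliminaries}

We begin with two lemmas that record known facts.

\begin{lemma}\label{basic}
Let $\F$ be a saturated fusion system on a finite $p$-group $S$.
\begin{enumerate}
\item[\textnormal{(1)}] If $\F$ is supersolvable, then so are its quotients and saturated subsystems, and $S\nor\F$. Every nontrivial strongly closed subgroup then contains one of order $p$, and each $\Aut_\F(P)$ is an extension of a $p$-group by an abelian group of exponent dividing $p-1$.
\item[\textnormal{(2)}] If $V\nor\F$, $|V|=p$ and $\F/V$ is supersolvable, then $\F$ is supersolvable.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Propositions 1.3 and 2.3]{Su}, a supersolvable system is realized by a group $S\rtimes A$ with $A$ abelian of exponent dividing $p-1$. This gives (1); see also \cite[Lemma 2.4]{AK}. For (2), see \cite[Lemma 2.7]{AK}.
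\end{proof}

We use part (1) without further reference.

\begin{lemma}\label{hyper}
Let $P$ be a normal $p$-subgroup of a finite group $H$, and let $d$ be a power of $p$ with $2<d<|P|$. Assume that all subgroups of $P$ of order $d$ are normal in $H$, or that all those of order $d$ or $pd$ are weakly pronormal in $H$. Then the chief factors of $H$ below $P$ have order $p$.
\end{lemma}

\begin{proof}
The first case is due to Skiba; see \cite[Lemma 2.8]{AK}. In the second case the subgroups are $c$-supplemented, since pronormal subgroups of $H$ inside $P$ are normal. So \cite[Theorem 3.2 and Corollary 3.4]{AsaadC} apply, as observed in \cite{AK}.
\end{proof}

The next three lemmas concern $p$-groups.

\begin{lemma}\label{exponent}
Let $d>2$ be a power of $p$, and let $S$ be a finite $p$-group whose subgroups of order $d$ are all normal. If $S$ has an element $g$ of order $pd$, then $S\nor\F$ for every saturated fusion system $\F$ on $S$.
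\end{lemma}

\begin{proof}
Put $C=\langle g^p\rangle\nor S$ and $Z=\Omega_1(C)$. We claim that
\begin{equation}\label{comm}
[a,S]\le\langle a^p\rangle C^p\quad\text{whenever }a^d=1.
\end{equation}
This is clear for $a\in C$. Otherwise $R=\langle a\rangle C_1$ has order $pd$ for some $C_1\le C$. It is not cyclic and its maximal subgroups are normal in $S$. So $[R,S]\le\Phi(R)=\langle a^p\rangle C_1^p$, as claimed.

If $a^p=1$, then \eqref{comm} gives $g^a=g^m$ with $m\equiv1\pmod{p^2}$. This automorphism has order at most $p$, so $[g,a]\in Z$ and $[C,a]=1$. If $p=2$ and $a^4=1$, then $[C,a]\le Z$. This is clear for $d=4$. For $d\ge8$, write $g^a=gy$ with $y\in\langle a^2\rangle C^2$. Then $(g^2)^a=g^2y^gy\in g^2C^4$, and $a^2$ centralizes $C$, which gives the assertion.

Suppose that $E$ is $\F$-essential. Let $I=\Omega_1(E)$ for odd $p$ and $I=\Omega_2(E)$ for $p=2$. Then $C_{\Aut(E)}(I)$ is a $p$-group \cite[IV.5.12]{Huppert}. As $E$ is centric and radical, every element of $N_S(E)$ that acts as an element of $O_p(\Aut(E))$ lies in $E$. If $c\in C$ and $c^p\in E$, then $c$ normalizes $E$, and it centralizes $\Omega_1(E)$ and $I/\Omega_1(E)$. So $c\in E$, and hence $C\le E$. Now $J=\langle a\in E: a^d=1\rangle$ contains $C$ and $I$. By \eqref{comm}, $N_S(E)$ centralizes $J/\Phi(J)$, so $N_S(E)=E$. This is absurd, and Alperin's fusion theorem gives $S\nor\F$.
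\end{proof}

\begin{lemma}\label{chain}
Let $S$ be a finite $p$-group and $B<Q<N=N_S(Q)<S$, with $|Q:B|=|N:Q|=p$. Assume that $Q\cap Q^g\le B$ for all $g\in S\setminus N$. Then there is $K\nor S$ such that $|S:K|=p^3$, $K\cap Q=B$ and $QK$ is not normal in $S$.
\end{lemma}

\begin{proof}
Put $N^*=N_S(N)$. For $g\in N^*\setminus N$ we have $Q\cap Q^g=B=Q\cap Q^{g^{-1}}$, so $B^g=B$. Thus $B\nor N^*$ and $N/B\cong C_p\times C_p$. The $N^*$-orbit of $Q/B$ has length $|N^*:N|$, which must therefore be $p$. If $N^*=S$, take $K=B$.

Otherwise, let $B_1/B$ be the remaining subgroup of order $p$ of $N/B$. Then $N\setminus B_1$ is the union of the sets $(Q\setminus B)^h$ with $h\in N^*$. Choose $W\nor S$ minimal subject to $W\not\le Q$. A normal subgroup of $S$ of index $p$ in $W$ lies in $Q$, hence in $B$. It follows that $N=QW$ and $BW=B_1$.

Let $g\in S$ and $e\in(N\cap N^g)\setminus B_1$. Since $N^g=Q^gW$, we have $ew\in Q^g$ for some $w\in W$. Also $ew\in N\setminus B_1$, so $ew\in(Q\setminus B)^h$ for some $h\in N^*$. The hypothesis gives $gh^{-1}\in N$, whence $g\in N^*$. So $(B_1,N)$ satisfies the hypothesis in place of $(B,Q)$, and induction on $|S:Q|$ applies.
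\end{proof}

\begin{lemma}\label{soft}
Let $S$ be a finite $p$-group, $Z\le Z(S)$ of order $p$, $x\in S$, $Q=C_S(x)$ and $T=N_S(Q)$. Assume that $T<S$, $x^T=xZ$, $Z\cap Q'=1$, and $T=Q\langle u\rangle$ with $[Q,u]\le Z$. Then $S$ has a quotient of order $p^3$ in which the image of $x$ is not central.
\end{lemma}

\begin{proof}
We first show that $x^S\cap Q=xZ$. If not, choose $x^g=xc\in Q$ with $c\notin Z$ and $c\in\gamma_k(S)$, where $k$ is as large as possible. If $c\in Z(Q)$, then $Q\le C_S(x^g)=Q^g$, so $g\in T$ and $c\in Z$. Hence $C_Q(c)<Q$, and we may pick $b\in N_Q(C_Q(c))\setminus C_Q(c)$. Then $f=[c,b]\ne1$ commutes with $x$ and $c$, so $f\in Q^g$. Therefore
\[
x^{gbg^{-1}}=(xcf)^{g^{-1}}=xf^{g^{-1}}\in Q.
\]
As $f\in\gamma_{k+1}(S)$, the choice of $k$ gives $f\in Z\cap Q'=1$, a contradiction. In particular, $x^g\in Q$ implies $g\in T$.

We have $|T:Q|=p$, and $B=C_Q(u)$ is a maximal subgroup of $Q$ not containing $x$. Let $e\in Q\setminus B$. Since $[e,u]\notin Q'$, the centralizer of $eQ'$ in $T/Q'$ is $Q/Q'$. So $C_T(e)\le Q$. Any element of $C_S(e)$ normalizing $C_Q(e)$ conjugates $x$ into $Q$, so it lies in $C_T(e)=C_Q(e)$. Thus $C_S(e)=C_Q(e)$. If now $e\in Q^g$, then $x^g\in C_S(e)\le Q$, and so $g\in T$. Lemma \ref{chain} finishes the proof.
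\end{proof}

We need the odd case of a theorem of Bundy, Hebbinghaus and Stellmacher.

\begin{lemma}\label{FF}
(\cite[Theorem 5.5]{BHS}) Let $p$ be odd, $H$ a finite group with $O_p(H)=1$, and $V$ a faithful $\mathbb F_pH$-module. Assume that $T\in\mathrm{Syl}_p(H)$ lies in a unique maximal subgroup $M$, that $C_H(C_V(T))\le M$, and that $|V:C_V(A)|\le|A|$ for some elementary abelian $1\ne A\le T$. Then $H=ET$, where $E=E_1\times\dots\times E_r$, the groups $E_i\cong SL_2(p^n)$ are permuted transitively by $T$, $V=C_V(E)[V,E]$, and $[V,E_i]/C_{[V,E_i]}(E_i)$ is a natural $E_i$-module.
\end{lemma}

The following lemma rests on the classification of finite simple groups.

\begin{lemma}\label{simple}
Let $L$ be a nonabelian finite simple group and $1\ne C\in\mathrm{Syl}_p(L)$.
\begin{enumerate}
\item[\textnormal{(1)}] If $\F_C(L)$ is supersolvable, then $p$ is odd and $C$ is cyclic.
\item[\textnormal{(2)}] If $C$ is cyclic and the $p'$-elements of $C_L(\Omega_1(C))$ have order dividing $p-1$, then $p^2\nmid|\Out(L)|$.
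\item[\textnormal{(3)}] If $C$ is not cyclic and $L$ has a proper subgroup $K$ of $p$-power index, then $L\cong A_{p^a}$ with $a\ge2$; or $p=3$ and $L\cong PSp_4(3)$; or $p=2$, $L\cong PSL_2(q)$ for a Mersenne prime $q$, and $K$ is a Borel subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Frobenius' theorem, $p$ is odd. If $C$ is abelian, then $N_L(C)$ is irreducible on $\Omega_1(C)$ by \cite[(12-1)]{GL}, so $C$ is cyclic. Suppose that $C$ is nonabelian. As $C\nor\F_C(L)$, the work of Flores and Foote \cite{FF} (see \cite[15.6]{Asch}) shows that $L$ is $PSU_3(p^n)$, or $p=3$ and $L$ is ${}^2G_2(q)$, $G_2(q)$, $J_2$ or $J_3$, or $p=5$ and $L$ is $HS$, $McL$, $Co_2$ or $Co_3$, or $p=11$ and $L$ is $J_4$. Each of these involves $PSU_3(p^n)$ for some $n\ge1$ or $PSL_2(p^n)$ for some $n\ge2$. In both, a torus induces on a Sylow $p$-subgroup a $p'$-automorphism of order greater than $p-1$, a contradiction.

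(2) Here $p$ is odd. Suppose that $p^2$ divides $|\Out(L)|$. We use the description of $\Out(L)$ in \cite[Section 2.5]{GLS}. The group $L$ is of Lie type. Since $C$ is cyclic, the characteristic is not $p$, there are no outer diagonal automorphisms of order $p$, and for $p=3$ the type is not $D_4$, ${}^3D_4$ or ${}^2F_4$. So $L=\mathbf G^F/Z$, where $\mathbf G$ is simply connected of rank $\ell$, $Z$ is a $p'$-group of order at most $\ell+1\le2^\ell$, and $F=F_0^{p^2}$ for a Steinberg endomorphism $F_0$. The eigenvalues of $F_0$ on the character lattice have absolute value $q_0\ge\sqrt2$, with $q_0\ge2$ if $p=3$.

Regard $C$ as an $F_0$-invariant Sylow subgroup of $\mathbf G^F$. Then $F_0$ centralizes a subgroup $C_0\neq1$ of index at most $p^2$ in $C$. The cyclic group $C_0$ lies in an $F_0$-stable maximal torus $\mathbf T$, so $|C_0|\le(q_0+1)^\ell$. As $\mathbf T^F$ is abelian of rank at most $\ell$ and centralizes $\Omega_1(C)$,
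\[
(q_0^{p^2}-1)^\ell\le|\mathbf T^F|\le|Z|\,|C|\,(p-1)^\ell\le 2^\ell p^2(q_0+1)^\ell(p-1)^\ell.
\]
Thus $q_0^{p^2}-1\le2p^2(p-1)(q_0+1)$, which is false for these $p$ and $q_0$.

(3) Guralnick's list \cite{Gur83} contains, besides the stated cases, $PSL_2(11)$ and $M_{11}$ with $p=11$, $M_{23}$ with $p=23$, and $PSL_n(q)$ with $(q^n-1)/(q-1)$ a power of $p$. By Zsigmondy's theorem, $C$ is cyclic in the last case unless $n=p=2$ and $q$ is a Mersenne prime.
\end{proof}

\begin{notation}
Let $G$ be a finite group and $S\in\mathrm{Syl}_p(G)$. We call $G$ \textit{critical} if $O_{p'}(G)=1$, $S$ is not normal in $G$, $\F_S(G)$ is not supersolvable, and $\F_S(H)$ is supersolvable whenever $S\le H<G$.
\end{notation}

\begin{lemma}\label{critical}
Let $G$ be critical. Put $\F=\F_S(G)$, $Q=O_p(G)$, $X=O^p(G)$ and $T=S\cap X$.
\begin{enumerate}
\item[\textnormal{(1)}] If $K\nor G$ and $X\not\le K$, then $S\cap K\le Q$.
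\end{enumerate}
Assume further that $Q\ne1$ and that $\F/V$ is supersolvable for each minimal normal subgroup $V\le Q$ of $G$.
\begin{enumerate}
\item[\textnormal{(2)}] $G$ has a unique minimal normal subgroup $V$. We have $|V|>p$, $C_G(V)=Q$, $\Phi(Q)=C_Q(X)=1$ and $Q\cap X=V$. If $S\le H<G$, then $S\nor H$ and $H/S$ has exponent dividing $p-1$.
\item[\textnormal{(3)}] Either $X/V$ is a $p'$-group, or $p$ is odd, $X/V$ is quasisimple, $T=V\langle c\rangle$ for some $c$, and $|S:QT|\le p$.
\item[\textnormal{(4)}] In the latter case, let $m>1$ be a power of $p$ with $c^m\notin V$. Then $Q\langle c^m\rangle$ has a maximal subgroup $U\ge[V,c,c]\langle c^m\rangle$ such that $U\cap V$ is not normal in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Y=S\cap K$. If $P,P^g\le S$, write $g=kn$ with $k\in K$ and $n\in N_G(Y)$. Then $P^k\le N_K(Y)S$, so by Sylow's theorem we may arrange that $P^k\le S$. Hence $\F$ is generated by $\F_S(KS)$ and $\F_S(N_G(Y))$. If $Y\not\le Q$, both groups are proper, so $\F=\F_S(N_G(S))$ is supersolvable, a contradiction.

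(2), (3) By (1), $G=O^{p'}(G)$. Let $V\le Q$ be minimal normal. Lemma \ref{basic}\,(2) gives $|V|>p$, so $[V,X]=V$. The group $G/C_G(Q/V)$ is $p$-closed, since $\F/V$ is supersolvable, and hence it is a $p$-group. Thus $V=[Q,X]$ is the only minimal normal subgroup in $Q$, and $C_Q(X)=1$. For $g\in X$, the map $y\mapsto[y,g]$ is a homomorphism $Q\to V$, so $\Phi(Q)\le C_Q(X)=1$. By (1), $Q$ is a Sylow subgroup of $C_G(V)$. The $p'$-elements of $C_G(V)$ centralize $Q/V$ and $V$, hence $Q$. As $O_{p'}(G)=1$, we get $C_G(V)=Q$. So $V$ is the only minimal normal subgroup of $G$, and the assertion on $H$ follows from $H/Q\cong\Aut_H(V)$.

Put $\bar G=G/Q$, and suppose that $p$ divides $|\bar X|$. Let $L=\bar X/\bar K$ be a chief factor of $\bar G$. By (1), $\bar K$ is a $p'$-group. The proper subgroup $\bar K\bar S$ is $p$-closed, so $[\bar K,\bar S]=1$ and $\bar K\le Z(\bar G)$. Now $L$ is a product of nonabelian simple groups permuted transitively by $S$. By Lemma \ref{simple}\,(1), $p$ is odd and the factors have cyclic Sylow $p$-subgroups. As $N_{\bar G}(\bar T)$ is proper, it is $p$-closed, so $\bar S$ centralizes $N_{\bar X}(\bar T)/\bar T$. By Burnside's transfer theorem, every factor contributes nontrivially to this quotient. So $L$ is simple. By (1), $\bar X$ is perfect and $\bar S$ is faithful on $L$. Since $N_{\bar G}(\Omega_1(\bar T))$ is proper, Lemma \ref{simple}\,(2) gives $|\bar S:\bar T|\le p$.

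In either case $(Q\cap X)/V$ is central in $X/V$ and $T/(Q\cap X)$ is cyclic. So $T/V$ is abelian, and transfer in $X/V=O^p(X/V)$ gives $Q\cap X=V$.

(4) Put $Y=[V,c,c]\langle c^m\rangle$. As $[Q,c^m]=Q(c-1)^m\le[V,c,c]$, we have $\Phi(Q\langle c^m\rangle)\le Y$. Suppose that $[V,c]\le Y$. Then $[V,c]\le[V,c,c]C_V(c)$, so $[V,c,c]=[V,c,c,c]$. Hence $[V,c,c]=1$ and $c^m$ centralizes $V$, contrary to (2). So some maximal subgroup $U\ge Y$ does not contain $[V,c]$, and $c$ does not normalize the hyperplane $U\cap V$ of $V$.
\end{proof}

The last two lemmas are needed only for Theorem \ref{C}. The first is proved by the argument behind Yoshida's transfer theorem; compare \cite[Section 3]{DGPS}.

\begin{lemma}\label{yoshida}
Let $S$ be a Sylow $2$-subgroup of a finite group $G$ with $N_G(S)=SC_G(S)$ and $T=S\cap O^2(G)\ne1$. Then there are $y\in T$ and a subgroup of index $4$ in $S$ that contains $y$ but not $y^S$.
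\end{lemma}

\begin{proof}
By Tate's theorem \cite[IV.4.7]{Huppert}, some homomorphism $\phi\colon S\to\mathbb F_2$ is nonzero on $T$. Take $y\in T\setminus\ker\phi$ of least order. The transfer of $\phi$ to $G$ vanishes at $y$. So the Mackey formula gives
\[
0=\phi(y)+\sum_j(\mathrm{tr}_{M_j}^S\psi_j)(y),
\]
where each $M_j$ is maximal in $S$ and $\psi_j\colon M_j\to\mathbb F_2$ is a transfer of a conjugate of $\phi$. Choose $M=M_j$ and $\psi=\psi_j$ with nonzero term. If $y\notin M$, this term is $\psi(y^2)$. That is a sum of values of $\phi$ at elements of $T$ of smaller order than $y$, so it is zero. Hence $y\in M$, and $\psi(y)+\psi(y^s)\ne0$ for $s\in S\setminus M$. Exactly one of $y,y^s$ lies in $\ker\psi$.
\end{proof}

\begin{lemma}\label{module}
Let $H=R\rtimes P$, with $R$ a $p'$-group and $P\ne1$ a $p$-group, and let $V$ be a faithful irreducible $\mathbb F_pH$-module. Assume that $P$ centralizes all proper $P$-invariant subgroups of $R$, and that $C_R(P)$ has exponent dividing $p-1$. Then $P$ has a subgroup $P_2$ of index $p$ or $p^2$ such that $[V,P_2]<[V,P]$ and $N_P(V_0)\le P_2$ for each one-dimensional $R$-submodule $V_0$ of $V$.
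\end{lemma}

\begin{proof}
By the Hall--Higman reduction \cite[III.13.5]{Huppert}, $R$ is a special $r$-group for some prime $r$, and $P$ centralizes $\Phi(R)$ and is faithful and irreducible on $R/\Phi(R)$.

Let $R$ be abelian. Choose a weight $\mu$ of $R$ on $V\otimes\overline{\mathbb F}_p$, with values in $\mathbb F_p$ if possible; in that event all weights are $P$-conjugate to $\mu$. The stabilizer of $\mu$ lies in a maximal subgroup $P_2$ of $P$. Then $V\otimes\overline{\mathbb F}_p$ has a direct summand induced from $P_2$, so $P$ acts nontrivially on $V/[V,P_2]$. Thus $P_2$ is as required.

Let $R$ be nonabelian. Then $Z(R)\le Z(H)$, so $R$ is extraspecial and $r\mid p-1$. Hence $p$ is odd and, by Clifford theory, $V$ is absolutely irreducible for $R$. In particular there is no $V_0$. If $P$ is cyclic, take $P_2=\Phi(P)$.

Otherwise $P$ has a normal subgroup $E\cong C_p\times C_p$, and $P_1=C_P(E)$ has index $p$. The group $R$ is the central product of the centralizers in $R$ of the $p$ subgroups of order $p$ of $E$ not contained in $Z(P)$. Accordingly $V^*=V_1\otimes\dots\otimes V_p$ as an $RP_1$-module, and an element $\sigma\in P\setminus P_1$ permutes the factors cyclically. Let $P_2$ be the centralizer in $P_1$ of a two-dimensional $P_1$-submodule $W$ of $V_1$, and choose $0\ne u_i\in C_{V_i}(P_1)$ for $i\ge2$. Then $P_2$ fixes $w\otimes u_2\otimes\dots\otimes u_p$ for all $w\in W$, whereas $\sigma$ fixes it for at most one line $\langle w\rangle$. So $C_{V^*}(P_2)>C_{V^*}(P)$, as required.
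\end{proof}

\section{Proofs of the main results}

We first describe the systems whose failure to be supersolvable is not detected by normal subgroups of $S$.

\begin{lemma}\label{push}
Let $p$ be odd, and let $\F$ be a saturated fusion system on $S$ that is not supersolvable. Assume that $N_\F(Y)$ is supersolvable whenever $1\ne Y\nor S$. Then there are elements $x\in S$ and $z\in\gamma_3(S)$ of order $p$, an automorphism $\tau\in\Aut_\F(S)$ and a generator $\omega$ of $\mathbb F_p^\times$ such that $x^\tau=x^\omega$, $z^\tau=z^{1/\omega}$, and $x$ has noncentral image in some quotient of $S$ of order $p^3$.
\end{lemma}

\begin{proof}
Call $Y\le S$ \textit{active} if $\Aut_\F(Y)$ is not $p$-closed. Essential subgroups exist, since $\F\ne N_\F(S)$, and they are active. Choose an active subgroup $Q$, first with $T=N_S(Q)$ of maximal order and then with $Q$ of maximal order. Then $Q$ is fully normalized, and $T<S$ by hypothesis. Put $T^*=N_S(T)>T$. By the extension axiom $QC_S(Q)$ is active, so $Q$ is centric.

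In a model of $N_\F(Q)$ \cite[Part III, Theorem 5.10]{AKO}, let $G$ be minimal among the subgroups that contain $T$ and are not $p$-closed. Then $O_p(G)$ is active, so $O_p(G)=Q$. Also $M=N_G(T)$ is the only maximal subgroup of $G$ containing $T$.

No essential subgroup has order at least $|T|$. So by Alperin's fusion theorem, all elements of $\Aut_\F(T)$ extend to $S$. Fix an $\Aut_\F(S)$-invariant subgroup $Z=\langle z\rangle$ of order $p$. Then $M$ normalizes $Z$, and $M/T$ has exponent dividing $p-1$. As $N_\F(Z)$ is supersolvable, $Z$ is not normal in $G$, so $N_G(Z)=M$. Put $V=\langle Z^G\rangle\le\Omega_1(Z(Q))$ and $\bar G=G/C_G(V)$. Since $C_G(V)T\le M$ is $p$-closed, we have $C_T(V)=Q$ and $O_p(\bar G)=1$.

\step{1}{If $V\le Y\le Q$ and $Y\nor G$, then $N_S(Y)=T$.}
The group $\Aut_G(Y)$ maps onto $\bar G$, so $Y$ is active. The choice of $Q$ gives the claim.

\step{2}{$\bar G\cong SL_2(p)$, and $V$ is its natural module.}
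Let $J(T)$ be generated by the elementary abelian subgroups of $T$ of maximal order. If $J(T)\le Q$, then $J(T)=J(Q)\ge V$ is normal in both $G$ and $T^*$, against (1). So some such subgroup $A$ is not in $Q$, and $|V:C_V(A)|\le|\bar A|$. Hence Lemma \ref{FF} applies to $\bar G$.

The proper subgroup $Z(E)\bar T$ is $p$-closed, so $\bar T$ centralizes $Z(E)$ and $r=1$. Next, $N_E(\bar T\cap E)\le\bar M$ has an element of order $p^n-1$, so $n=1$. As $\bar T$ induces inner automorphisms on $E$ and $O_p(\bar G)=1$, we get $\bar G=E$. Its central involution $i$ normalizes $Z$, and $V=C_V(E)\times[V,i]$. Since $Z\not\le C_V(E)$, we have $Z\le[V,i]$, and so $V=[V,i]$.

\step{3}{There is $h\in T^*$ with $V^h\not\le Q$.}
Let $\Gamma=G*_TT^*$ act on its Bass--Serre tree. To a vertex $\alpha=Gg$ attach $G_\alpha=G^g$, $Q_\alpha=Q^g$ and $V_\alpha=V^g$. To a vertex $\beta=T^*g$ attach $T_\beta=T^g$ and $Z_\beta=Z^g$. For adjacent $\alpha,\beta$ we have $C_{T_\beta}(V_\alpha)=Q_\alpha$ and $[V_\alpha,T_\beta]=Z_\beta$.

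By (1), $\langle V^\Gamma\rangle\not\le Q$. So there is a path $0,1,\dots,b$ with $V_0\not\le Q_b$, and we choose $b$ minimal. We must show that $b=2$. By minimality, $V_0\le Q_{b-2}\le T_{b-1}$ and $V_b\le Q_2\le T_1$. Hence every such path of length $b$ satisfies
\begin{equation}\label{path}
Z_1=[V_0,V_b]=Z_{b-1}.
\end{equation}

Suppose that $b\ge4$. Choose a neighbour $\beta$ of $0$ with $Z_\beta\notin\{Z_1,Z_{b-3}\}$, and let $Y$ be generated by the $V_\alpha$ with $\alpha$ adjacent to $\beta$. Then $V_0\le Y\le Q_0$. For $\alpha\neq0$, the path $\alpha,\beta,0,\dots,b-2$ has length $b$ and violates \eqref{path}. So $Y\le Q_{b-2}\le T_{b-1}$, and $[Y,V_b]\le Z_{b-1}=Z_1\le Y$. As $V_b$ does not normalize $Z_\beta$, we have $G_0=\langle T_\beta,V_b\rangle$. Thus $Y$ is normalized by the stabilizers of both $0$ and $\beta$, contrary to (1).

\step{4}{Conclusion.}
We have $[Q,V^h]\le Z$, so the normal closure of $V^h$ in $G$ centralizes $Q/V$. It maps onto $\bar G$, so it contains a $2$-element $j$ inverting $V$. Then $Q=V\times C_Q(j)$, whence $Z\cap Q'=1$.

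By (2), there are $x\in V\setminus Z$ and $t\in M$ with $x^t=x^\omega$ and $z^t=z^{1/\omega}$. Extend the action of $t$ on $T$ to $\tau\in\Aut_\F(S)$. By (1), $C_S(x)=C_S(V)=Q$. Moreover $x^T=xZ$ and $T=Q\langle x^h\rangle$, so Lemma \ref{soft} applies. Finally, $Z$ is generated by $[x,x^h]=[x,[x,h]]\in\gamma_3(S)$.
\end{proof}

Theorems \ref{A} and \ref{B} will both follow from the next lemma.

\begin{lemma}\label{key}
Let $\F$ be a saturated fusion system on $S$ that is not supersolvable, and assume that all maximal subgroups of $S$ are $\Aut_\F(S)$-invariant. Then $S$ has class greater than $c(p)$, and $S$ has a nonnormal subgroup of index $p^2$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Out_\F(S)$ acts on $S/\Phi(S)$ through a faithful character $\lambda$ with values in $\mathbb F_p^\times$. It then acts through $\lambda^i$ on each composition factor of $\gamma_i(S)/\gamma_{i+1}(S)$. In particular, $N_\F(S)$ is supersolvable.

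Take a counterexample with $|S|$ minimal, and then with as few morphisms as possible. The hypothesis passes to subsystems on $S$ and to quotients, and the conclusion lifts from quotients of $S$. So all proper saturated subsystems on $S$ are supersolvable, as is $\F/Y$ whenever $1\ne Y\nor\F$.

\step{1}{$\lambda\ne1$. In particular, $p$ is odd.}
Otherwise $N_\F(S)=\F_S(S)\ne\F$. By the theorems of Tate and Yoshida for fusion systems \cite[Theorems T and Y]{DGPS}, $S$ then maps onto $C_p\wr C_p$. This group has class $p$ and a nonnormal subgroup of index $p^2$, a contradiction.

\step{2}{$Q=O_p(\F)\ne1$.}
Otherwise Lemma \ref{push} applies, and it provides a nonnormal subgroup of index $p^2$. As $x\notin\Phi(S)$, we have $\lambda(\tau)=\omega$. If $z\in\gamma_i(S)\setminus\gamma_{i+1}(S)$, then $i\ge3$ and $\omega^i=\omega^{-1}$. So $i\ge\max\{3,p-2\}>c(p)$, a contradiction.

\step{3}{$\F=\F_S(G)$, where $Q$ is minimal normal and self-centralizing in $G$, $G/Q$ is quasisimple, and $S=Q\langle c\rangle$.}
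Suppose that $C_S(Q)\not\le Q$. As $C_S(Q)$ is strongly closed, $QC_S(Q)/Q$ contains a strongly $\F/Q$-closed subgroup $Q_1/Q$ of order $p$. Then $C_{Q_1}(Q)$ is abelian and strongly closed, hence normal in $\F$ \cite[Part I, Corollary 4.7]{AKO}. But it is not contained in $Q$. So $\F$ is constrained and has a model $G$.

Proper overgroups of $S$ in $G$ induce proper subgroups of $\Aut_G(Q)$, so $G$ is critical and Lemma \ref{critical} applies. By (1), $G=O^p(G)$, and the claim follows.

\step{4}{The final contradiction.}
If $|S:Q|\ge p^2$, then Lemma \ref{critical}\,(4) with $m=p$ gives a nonnormal subgroup of index $p^2$. Also $Q(c-1)^p\ne0$, so $S$ has class greater than $p$. Hence $|S:Q|=p$. A hyperplane of $Q$ not containing $[Q,c]$ is nonnormal of index $p^2$. So the class $\ell$ of $S$ satisfies $\ell\le c(p)<p$.

Put $H=G/Q$, $C=S/Q$ and $N=N_H(C)$. The simple $\mathbb F_pN$-modules have dimension one. The indecomposable ones are uniserial for $C$, are determined by their head and dimension, and are projective just when the dimension is $p$. As $\ell<p$, the $N$-module $Q$ has no projective summand. By the Green correspondence it is indecomposable, so $\dim Q=\ell$. Since $H$ is not solvable, this gives $p\ge5$, and so $\ell\le p-3$.

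Now $N/C$ acts through $\lambda$ both on $C$ and on the head $Q/[Q,c]=Q/S'$. So the quotient of dimension $\ell+1$ of the projective cover of the trivial $N$-module has radical isomorphic to $Q$. Therefore $H^1(H,Q)\cong H^1(N,Q)\ne0$, and $H$ has a faithful module of dimension $\ell+1\le p-2$ that is not completely reducible. But by Guralnick \cite[Theorem A]{Gur99}, a faithful module of dimension at most $p-2$ in characteristic $p$ for a finite group $H$ with $O_p(H)=1$ is completely reducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{hyper}, applied to $S\rtimes\Aut_\F(S)$, shows that $N_\F(S)$ is supersolvable. If the exponent of $S$ exceeds $d$, then $\F=N_\F(S)$ by Lemma \ref{exponent}. Otherwise every subgroup of order at least $d$ is generated by subgroups of order $d$, and so is $\Aut_\F(S)$-invariant. This includes all subgroups of index $p$ or $p^2$. By Lemma \ref{key}, $\F$ is supersolvable.
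\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
This is immediate from Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $G$ be a counterexample of least order. By Theorem \ref{AKthm}\,(4), $d\ge p^2$. Weak pronormality of $U\le S$ passes to subgroups containing $U$, to $G/O_{p'}(G)$, and to quotients by normal subgroups inside $U$. By Lemma \ref{hyper}, $S$ is not normal in $G$. So $G$ is critical, and we use the notation of Lemma \ref{critical}. Note that every conjugate of a complement to a subgroup is again a complement to it.

\step{1}{If $U\le S$ has order $d$ or $pd$ and $U\cap X$ is not normal in $S$, then $G=UK$ with $X\not\le K$ and $U\cap K\nor G$.}
Write $G=UK$ with $W=U\cap K$ weakly closed, so that $W\nor S$. If $X\le K$, then $U\cap X=W\cap X\nor S$. So $X\not\le K$. As $G=SK$, the normal closure of $W$ lies in $K$. Lemma \ref{critical}\,(1) gives $W\le Q$, and weak closure gives $W\nor G$.

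\step{2}{If $Q\ne1$, then all parts of Lemma \ref{critical} apply, and $|Q|\le d$.}
Let $V\le Q$ be minimal normal in $G$. If $|V|<d$, then $\F/V$ is supersolvable by minimality. Otherwise Lemma \ref{hyper} gives $V=Q$ and $|V|=d$. Each subgroup $Y/V$ of order $p$ of $S/V$ is then weakly closed or complemented in $G/V$. If one is weakly closed, the proper subgroup $N_G(Y)\ge S$ controls fusion in $G/V$. If all are complemented, then $\Phi(S/V)=1$, and $N_G(S)$ controls fusion in $G/V$. So $\F/V$ is supersolvable in every case. As $|V|>p$, Lemma \ref{hyper} gives $|Q|\le d$.

\step{3}{If $Q\ne1$, then $X/V$ is a $p'$-group.}
Otherwise $|Q\langle c\rangle|\ge|S|/p\ge p^2d$. So $|Q\langle c^m\rangle|=pd$ for a power $m>1$ of $p$, and $c^m\notin Q$. Take $U$ from Lemma \ref{critical}\,(4). As $V\not\le U$, step (1) gives a complement $K$ to $U$. Since $UQ/Q\le\Phi(TQ/Q)$, the group $K_0=K\cap QX$ covers $QX/Q$. Hence $O^p(K_0)$ covers $X/V$, and $cv\in K$ for some $v\in V$. But $m\ge3$, so $1\ne(cv)^m\in c^m[V,c,c]\subseteq U$, a contradiction.

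\step{4}{$Q=1$.}
Otherwise let $R$ be a Hall $p'$-subgroup of $X$, and put $P=N_S(R)$. As $C_Q(R)=1$, the Frattini argument gives $Q=V$ and $G=V\rtimes RP$. For $P_1$ maximal in $P$, the group $\Aut_{XP_1}(V)\cong RP_1$ is not $p$-closed. So the minimality of $G$ forces $|S|=p^3d$.

By Lemma \ref{critical}\,(2), Lemma \ref{module} applies to $RP$. With $P_2$ as there, choose a hyperplane $V_1$ of $V$ containing $[V,P_2]$ but not $[V,P]$. By (1), $U=V_1P_2$ has a complement $K$, and we may assume that $R\le K$. The Frattini argument gives $K=V_0RP_0$, where $V_0=K\cap V$ and $P_0=K\cap P$. Then $P=P_2P_0$ and $P_2\cap P_0=1$, so $|V_0|=p$. Hence $P_0\le N_P(V_0)\le P_2$, a contradiction.

\medskip
By Lemma \ref{critical}\,(1), $X=L_1\times\dots\times L_n$ is now the unique minimal normal subgroup of $G$, with nonabelian simple factors $L_i$ permuted transitively by $S$. Also $N_\F(Y)$ is supersolvable whenever $1\ne Y\nor S$.

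\step{5}{Some $U\le S$ of order $d$ has a complement $K$ with $X\not\le K$.}
Otherwise, by (1), $U\cap X\nor S$ for all $U\le S$ of order $d$. To get a contradiction, it suffices to find $y\in T$ of order at most $d$ and a subgroup of index $p^2$ in $S$ that contains $y$ but not $y^S$. For odd $p$, take the element $x$ of Lemma \ref{push}; it lies in $X$ because it is conjugate to $x^\omega$. For $p=2$, the system $\F_T(X)$ is not supersolvable, by Lemma \ref{simple}\,(1), so $T$ is not normal in it. By Lemma \ref{exponent}, $T$ has exponent at most $d$, and Lemma \ref{yoshida} provides $y$.

\step{6}{The final contradiction.}
By (5), $L_1$ has a proper subgroup of $p$-power index. Its Sylow $p$-subgroups are not cyclic, since otherwise $T$ is abelian and $\F=N_\F(T)$. So Lemma \ref{simple}\,(3) applies.

If $L_1\cong A_{p^a}$, let $Y_1$ be the even part of a group generated by $p^{a-1}$ disjoint $p$-cycles. If $L_1\cong PSp_4(3)$, let $Y_1$ be the unipotent radical of a maximal parabolic subgroup. In both cases $\Aut_{L_1}(Y_1)$ is not $p$-closed, and we can choose $Y_1\nor N_S(L_1)$. Then $N_{L_1}(Y_1)$ normalizes $Y=\langle Y_1^S\rangle$, although $N_\F(Y)$ is supersolvable.

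So $p=2$ and $L_1\cong PSL_2(q)$ with $q$ a Mersenne prime. If $n=1$, then $|S|\le2(q+1)$, while (5) gives $d\ge q+1$. Hence $n>1$. Let $M\ge N_S(L_1)$ be a maximal subgroup of $S$. As $\F_M(XM)$ is not supersolvable, minimality forces $|S|=8d$.

Let $H$ be a product of Borel subgroups of the $L_i$. The group $T$ acts regularly on the set of all such products, so $P=N_S(H)$ is a complement to $T$ in $S$. Write $T=T_1\times T_2$ according to the two orbits of $M$ on the factors, and choose $T_0\nor M$ of index $2$ in $T_1$. Then $U=T_0T_2(P\cap M)$ has order $2d$, and $U\cap X=T_0T_2$ is not normal in $S$. By (1), $U$ has a complement $K$. Since $U$ meets each $L_i$ nontrivially, each $K\cap L_i$ is a Borel subgroup. So we may assume that $K\le N_G(H)$. Then $S=U(S\cap K)\subseteq T_0T_2P$, a set of size $|S|/2$. This contradiction proves the theorem.
\end{proof}

\end{document}
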